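\documentclass[twoside,12pt,reqno]{amsart}
\usepackage{amssymb}

\def\a{\alpha}
\def\eps{\varepsilon}
\def\K{\mathcal K}
\def\P{\mathcal P}
\def\E{\mathcal E}
\def\Mad{\mathbf{Mad}}
\def\carre{\hfill $\Box$}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}

\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{prop}[theo]{\sc Proposition}
\newtheorem{lemm}[theo]{\sc Lemma}
\newtheorem{coro}[theo]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{\sc Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\sc Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Shrinking hyperbolic targets]{Shrinking hyperbolic targets for toral translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the translations of $\TT^d$ for which every decreasing sequence of {\it hyperbolic crosses} with divergent total measure is a Borel-Cantelli sequence. This is a multiplicative version of Kurzweil's theorem, and it answers a question of Harrap.

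For balls the corresponding translations form a null set. We show that for crosses they have full measure as soon as $d\geq 2$, and that for $d=2$ the exceptions have Hausdorff dimension $3/2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ preserve a probability measure $\mu$, and let $A_0\supset A_1\supset\cdots$ be measurable sets, thought of as a shrinking target. A typical orbit can satisfy $T^nx\in A_n$ for infinitely many $n$ only if
\begin{equation}\label{div}
\sum_{n\geq0}\mu(A_n)=\infty .
\end{equation}
Whether this condition is also sufficient depends both on the dynamics and on the geometry of the target.

\begin{defi} The sequence $\{A_n\}$ is {\it Borel-Cantelli} (BC) for $T$ if $\mu(\limsup T^{-n}A_n)=1$.
\end{defi}

\begin{rema}\label{zeroone} Because the sets are nested, $T$ maps $\limsup T^{-n}A_n$ into itself. For ergodic $T$ this set therefore has measure $0$ or $1$ (cf. \cite{fayad}).
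\end{rema}

Consider the translation $T_\a x=x+\a$ of the torus $\TT^d$, with its Haar measure $\mu$. A theorem of Kurzweil \cite{kurzweil}, of which a dynamical proof is given in \cite{fayad}, says that all decreasing sequences of concentric balls satisfying (\ref{div}) are BC for $T_\a$ exactly when $\a$ is of constant type, that is, badly approximable. Such vectors form a null set. Harrap \cite{harrap} extended this to boxes with fixed weights. For other vectors, Fuchs and Kim \cite{fuchskim} found the series that replaces (\ref{div}) on the circle, Hussain and Ward \cite{hussainward} gave sufficient conditions for weighted boxes, and Kim and Neckrasov \cite{kimneck} recently obtained an exact series in all dimensions for dyadically regular radii.

In multiplicative Diophantine approximation, the setting of Littlewood's conjecture and of Gallagher's theorem \cite{gallagher}, the target is no longer convex. With $\|\cdot\|$ the distance to the integers, it is the {\it hyperbolic cross}
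$$H(\eps)=\{x\in\TT^d \ : \ \|x_1\|\cdots\|x_d\|\leq\eps\},$$
whose measure is comparable to $\eps\log^{d-1}(1/\eps)$ for $\eps\leq 1/2$.

\begin{defi} The translation $T_\a$ has the {\it multiplicative monotone shrinking target property} if, for every non-increasing $\psi>0$ such that $\sum\mu(H(\psi(n)))=\infty$, the sequence $\{H(\psi(n))\}$ is BC for $T_\a$. We write $\K_d$ for the set of these $\a\in\RR^d$.
\end{defi}

Equivalently, for every such $\psi$ and almost every $\gamma\in\TT^d$, the inequality
$$\|n\a_1-\gamma_1\|\cdots\|n\a_d-\gamma_d\|\leq\psi(n)$$
has infinitely many solutions $n\in\NN$. For $d=2$, Harrap \cite[\S3]{harrap} proved that this holds for almost every $\a$ once $\psi$ is fixed, and asked for a description of the $\a$ that work for all $\psi$. (He takes $T_\a$ minimal and allows both signs of $n$. By Remark \ref{zeroone} and Lemma \ref{dioph} this gives the same set $\K_2$.) By analogy with Kurzweil's theorem he put forward two candidates: the set $\mathbf{Bad}_L$ of counterexamples to Littlewood's conjecture, and the larger set $\Mad_2$ of Badziahin and Velani \cite{badvel}, where
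$$\Mad_d=\Big\{\a\in\RR^d \ : \ \inf_{n\geq1}\, n(\log 2n)^{d-1}\|n\a_1\|\cdots\|n\a_d\|>0\Big\}.$$
He left open even the inclusion $\mathbf{Bad}_L\subset\K_2$.

We give an arithmetic description of $\K_d$ in Theorem \ref{main}. It follows that $\K_2$ contains both candidates and is much larger than either, since it has full measure (Theorem \ref{size}). In fact its complement has Hausdorff dimension $3/2$ (Theorem \ref{dim}). The reason is that a cross is a union of boxes of many shapes, and that a good rational approximation of $\a$ usually spoils only a few of them.

\section{Translations of mean constant type}

\subsection{Definitions and Notations} $ \ $

\noindent $\bullet$ We let $\NN=\{0,1,\dots\}$. The scalar product is $(m,\a)$, and $|m|=\max|m_i|$. Constants in $\ll$, $\asymp$ and $O(\cdot)$ depend only on $d$ and on the indicated subscripts.

\noindent $\bullet$ For real $N>0$ we let $U(N,\eps)=\bigcup_{0\leq n<N}(n\a+H(\eps))$. Cutting the range of $n$ into blocks shows that
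\begin{equation}\label{subadd}
\mu(U(CN,\eps))\leq\lceil C\rceil\,\mu(U(N,\eps)).
\end{equation}

\noindent $\bullet$ A {\it shape} of level $\ell$ is an element of
$$S_\ell=\{k\in\NN^d \ : \ k_1+\dots+k_d=\ell\}.$$
It stands for the box $\{\|x_i\|\leq2^{-k_i}\}\subset H(2^{-\ell})$. We denote by $k\wedge k'$ the coordinatewise minimum.

\noindent $\bullet$ To a large level $\ell$ we attach
$$L=\#S_\ell\asymp\ell^{d-1},\qquad N=N_\ell=2^\ell/\ell^{d-1},\qquad U_\ell=U(N_\ell,2^{-\ell}).$$
The measures of the crosses that make up $U_\ell$ have a sum comparable to $1$.

\noindent $\bullet$ For $u\in\NN^d$ we let $P(u)$ be the cardinality of
$$\P(u)=\{m\in\ZZ^d \ : \ |m_i|\leq2^{u_i}\text{ for all }i,\ \ \|(m,\a)\|\leq1/N_\ell\}.$$
These depend on $\ell$ and $\a$. Note that $\P(k\wedge k')=\P(k)\cap\P(k')$.

\noindent $\bullet$ For $m\in\ZZ^d$ we let $Q_m=\{k\in S_\ell: |m_i|\leq2^{k_i}\text{ for all }i\}$. This is a translate of the simplex $S_{r(m)}$, where
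$$r(m)=\ell-\sum_i\lceil\log_2\max(1,|m_i|)\rceil,$$
and it is empty if $r(m)<0$. Finally, for $k\in S_\ell$,
\begin{equation}\label{V}
V_\ell(k)=\frac1L\sum_{m\in\P(k)}\#Q_m=\frac1L\sum_{k'\in S_\ell}P(k\wedge k').
\end{equation}

Thus $V_\ell(k)$ counts the solutions of $\|(m,\a)\|\leq1/N$ in the box $|m_i|\leq 2^{k_i}$, each with a weight comparable to $((r(m)+1)/\ell)^{d-1}$.

\begin{defi} A vector $\a\in\RR^d$ is of {\it mean constant type} if there is $C$ such that, for every large $\ell$, at least $L/C$ of the shapes $k\in S_\ell$ satisfy $V_\ell(k)\leq C$.
\end{defi}

\subsection{The criterion}

\begin{theo}\label{main} For $d\geq1$ and $\a\in\RR^d$, the following are equivalent.
\begin{itemize}
\item[(i)] $T_\a$ has the multiplicative monotone shrinking target property.
\item[(ii)] $\liminf_{\ell\to\infty}\mu(U_\ell)>0$.
\item[(iii)] $\a$ is of mean constant type.
\end{itemize}
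\end{theo}

\begin{rema} For $d=1$ there is a single shape, and $V_\ell$ is the number of $|m|\leq2^\ell$ with $\|m\a\|\leq2^{-\ell}$. This is bounded exactly when $\a$ is of constant type, so we recover Kurzweil's theorem on the circle.
\end{rema}

\subsection{} The implication (i)$\Rightarrow$(ii) is the simplest, and uses a step function as in \cite{fayad}. If (ii) fails, choose increasing levels $\ell_j$ with $\mu(U_{\ell_j})\leq2^{-j}$ and such that $n_j=\lceil N_{\ell_j}\rceil$ satisfies $n_j\geq2n_{j-1}$, where $n_0=0$. Put $\psi(n)=2^{-\ell_j}$ for $n_{j-1}\leq n<n_j$. Each block contributes $\gg1$ to $\sum\mu(H(\psi(n)))$. But $\limsup T_\a^{-n}H(\psi(n))$ is contained in the null set $\limsup(-U_{\ell_j})$. \carre

\subsection{} We next prove that for every nonempty $S\subset S_\ell$
\begin{equation}\label{second}
\mu(U_\ell)\gg\frac{(\#S)^2}{\sum_{k,k'\in S}P(k\wedge k')}.
\end{equation}
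This gives (iii)$\Rightarrow$(ii): for $S=\{k:V_\ell(k)\leq C\}$ the denominator is at most $CL\,\#S$.

Let $\tau_j$ be the periodization of the tent $t\mapsto2^j\max(0,1-2^j|t|)$, and set
$$f_k(x)=\frac1{\lceil N\rceil}\sum_{0\leq n<N}\ \prod_{i=1}^d\tau_{k_i}(x_i-n\a_i).$$
This function has integral $1$ and vanishes outside $U_\ell$. Its Fourier coefficients satisfy
$$|\widehat f_k(m)|\leq\min\Big(1,\frac1{N\|(m,\a)\|}\Big)\prod_i\min\Big(1,\frac{2^{k_i}}{|m_i|}\Big)^2.$$
Let $u=k\wedge k'$ and $(a_0,\dots,a_d)\in\NN^{d+1}$. The set of $m$ with $|m_i|\leq2^{u_i+a_i}$ and $\|(m,\a)\|\leq2^{a_0}/N$ splits into $O(2^{a_0+\dots+a_d})$ cells, in each of which all differences belong to $\P(u)$. It therefore has $O(2^{a_0+\dots+a_d}P(u))$ elements. By Parseval's identity,
$$\int f_kf_{k'}\,d\mu\ll\sum_{a_0,\dots,a_d}4^{-(a_0+\dots+a_d)}\,2^{a_0+\dots+a_d}P(u)\ll P(k\wedge k').$$
The Cauchy-Schwarz inequality for $\sum_{k\in S}f_k$ gives (\ref{second}). \carre

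\subsection{} We turn to (ii)$\Rightarrow$(iii). The first step is a converse to (\ref{second}). It follows the classical way of bounding a hitting probability by a capacity through a maximal inequality (cf. \cite{khosh}).

\begin{lemm}\label{capacity} If {\rm(ii)} holds, there are $A,\theta>0$ such that for every large $\ell$ some set $S\subset S_\ell$ satisfies
$$\#S\geq\theta L,\qquad\sum_{k,k'\in S}P(k\wedge k')\leq4AL^2.$$
\end{lemm}

\noindent{\sl Proof.} Let $b$ be the least integer with $2^b\geq6(2d+1)$. For $k\in S_\ell$ let
$$E_k=\{n\a+x \ : \ 0\leq n<2^{-b}N,\ \ \|x_i\|\leq2^{-k_i-b}\text{ for all }i\}.$$
Put $\ell'=\ell+(b+1)d$. A point of $H(2^{-\ell'})$ with all $\|x_i\|\leq2^{-b}$ satisfies $\|x_i\|\leq2^{-k_i-b}$ for some $k\in S_\ell$. The other points of $H(2^{-\ell'})$ have measure $O(2^{-\ell}\ell^{d-2})$. By (\ref{subadd}) and (ii), there is $c>0$ such that for large $\ell$
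$$\mu\Big(\bigcup_kE_k\Big)\geq\mu\big(U(2^{-b}N,2^{-\ell'})\big)-O(1/\ell)\geq c.$$

Choose a probability $\nu$ on $S_\ell$ that minimizes
$$\E=\sum_{k,k'}\nu(k)\nu(k')P(k\wedge k'),$$
and put $\phi(m)=\nu\{k:m\in\P(k)\}$. Then $\E=\sum\phi(m)^2$. Moving a little mass to $k$ cannot decrease $\E$, so for every $k\in S_\ell$
$$\sum_{m\in\P(k)}\phi(m)=\sum_{k'}\nu(k')P(k\wedge k')\geq\E.$$
Consider $g(\gamma)=\sum\phi(m)\cos2\pi(m,\gamma)$. As $\phi$ is even, $\|g\|_2^2=\E$. The Fej\'er means of $g$ are
$$\sigma_kg(\gamma)=\sum_m\phi(m)\cos2\pi(m,\gamma)\prod_i\max\Big(0,1-\frac{|m_i|}{2^{k_i+1}}\Big).$$
If $\gamma\in E_k$, every $m$ that contributes satisfies $\|(m,\gamma)\|\leq(2d+1)2^{-b}\leq1/6$. Hence $\sigma_kg\geq2^{-d-1}\E$ on $E_k$. The maximal Fej\'er operator is bounded on $L^2(\TT)$ \cite[Ch. IV]{zygmund}. Applying it in each variable in turn, we get $\|\sup_k|\sigma_kg|\|_2^2\ll\E$. Thus $c\,\E^2\ll\E$, and $\E\leq A$ with $A$ independent of $\ell$.

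The pigeonhole principle gives $P(k)\geq2^\ell/\lceil N\rceil\gg L$ for all $k\in S_\ell$. The diagonal terms of $\E$ then show that $\sum\nu(k)^2\ll A/L$. Let $S=\{k:\nu(k)\geq1/(2L)\}$. We have $\nu(S)\geq1/2$, so $\#S\gg L/A$ by Cauchy-Schwarz. The second estimate follows from $\E\leq A$. \carre

\medskip

To replace the sum over $k'\in S$ by a sum over all shapes, we keep only the density points of $S$.

\begin{lemm}\label{density} For $\theta>0$ there is $\kappa>0$ with the following property. Every $S\subset S_\ell$ with $\#S\geq\theta L$ has a subset $S'$ with $\#S'\geq\theta L/2$ such that $\#(Q_m\cap S)\geq\kappa\,\#Q_m$ whenever $Q_m$ meets $S'$.
\end{lemm}

\noindent{\sl Proof.} We may assume $d\geq2$. Let $\delta>0$, $X\subset S_\ell$, and $v=e_j-e_i$ with $i\neq j$. Let $X_v$ be the set of $k\in X$ such that, for every integer $0\leq R\leq\ell$, at least $\delta(R+1)$ of the points $k,k+v,\dots,k+Rv$ are in $X$. On a line of direction $v$, we can cover $X\setminus X_v$ by disjoint segments in which $X$ has density less than $\delta$, by always starting at the first point not yet covered. These segments contain $O(\ell)$ integer points in all, and $O(\ell^{d-2})$ lines meet $S_\ell$. Hence $\#(X\setminus X_v)\ll\delta L$.

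For each $i$, start from $S$ and perform this operation successively with the $d-1$ vectors $e_j-e_i$, $j\neq i$. Call the result $S^i$, and let $S'=\bigcap_i S^i$. If $\delta$ is small in terms of $\theta$, then $\#S'\geq\theta L/2$. By construction, for $k\in S^i$ and $R\leq\ell$ the cube
$$\Big\{k+\sum_{j\neq i}t_j(e_j-e_i) \ : \ 0\leq t_j\leq R\Big\}$$
contains at least $(\delta(R+1))^{d-1}$ points of $S$.

Now let $k\in S'\cap Q_m$, and write $Q_m=h+S_r$. For some $i$ we have $k_i-h_i\geq r/d$. With this $i$ and $R=\lfloor r/d^2\rfloor$, the integer points of the cube lie in $Q_m$. Since $(R+1)^{d-1}\gg\#Q_m$, the lemma follows. \carre

\medskip

Take $S$ from Lemma \ref{capacity} and $S'$ from Lemma \ref{density}. For $k\in S'$,
$$L\,V_\ell(k)\leq\kappa^{-1}\sum_{m\in\P(k)}\#(Q_m\cap S)=\kappa^{-1}\sum_{k'\in S}P(k\wedge k').$$
So $\sum_{k\in S'}V_\ell(k)\leq4AL/\kappa$, and at least $\theta L/4$ shapes satisfy $V_\ell(k)\leq16A/(\kappa\theta)$. This is (iii). \carre

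\subsection{} It remains to prove (ii)$\Rightarrow$(i). We first check that $T_\a$ is ergodic.

\begin{lemm}\label{dioph} A vector of mean constant type is Diophantine: there is $B$ such that $\|(m,\a)\|\geq|m|^{-B}$ for all $m\in\ZZ^d$ with $|m|\geq2$. In particular $T_\a$ is minimal and ergodic.
\end{lemm}

\noindent{\sl Proof.} Suppose not, and let $J$ be a large integer. There is $m\neq0$ with $J(2J|m|)^J\|(m,\a)\|\leq1$. Take $s=\lceil\log_2(J|m|)\rceil$ and $\ell=Js$, so that $J\|(m,\a)\|\leq1/N$. All but $O(L/J)$ shapes have $\min_i k_i\geq s$, and for two such shapes $\P(k\wedge k')$ contains $m,2m,\dots,Jm$. So $V_\ell(k)\geq J/2$ for all but $O(L/J)$ shapes. As $J$ is arbitrary, this contradicts (iii). \carre

\medskip

For balls, the link between unions of equal targets and the BC property is familiar (cf. \cite{boshchaika,fayad}). Crosses do not have the covering properties of balls, so we give an argument that uses only the dynamics.

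\begin{lemm}\label{entrance} Let $T$ be invertible and preserve a probability $\mu$. Let $A_0\supset A_1\supset\cdots$ satisfy {\rm(\ref{div})}, and suppose that for all large $n$
$$\mu\Big(\bigcup_{0\leq j<1/\mu(A_n)}T^{-j}A_n\Big)\geq c.$$
Then $\mu(\limsup T^{-n}A_n)\geq c$.
\end{lemm}

\noindent{\sl Proof.} Every tail $\{A_{n+n_0}\}_{n\geq0}$ satisfies the same assumptions. So it suffices to show that $Y=\bigcup_{n\geq0}T^{-n}A_n$ has measure at least $c$. Suppose that $\mu(Y)=c-\eta$ with $\eta>0$, and let
$$D_n=\{y\notin Y \ : \ Ty,\dots,T^{n+1}y\in Y\}.$$
If $x\in T^{n+1}D_n$, then $n+1$ is the least $j\geq0$ with $T^{-j}x\notin Y$. The sets $T^{n+1}D_n$ are therefore disjoint, and $\sum\mu(D_n)\leq1$.

Since the target is nested, $x\in A_n$ implies $x,T^{-1}x,\dots,T^{-n}x\in Y$. Let $z\notin Y$ with $T^jz\in A_n$, $j\geq0$, and let $i\in[0,j]$ be the last time with $T^iz\notin Y$. Then $j-i\geq n+1$, so $T^iz\in D_n$. For large $n$ this gives $\eta\leq\lceil1/\mu(A_n)\rceil\mu(D_n)$, whence $\mu(D_n)\geq\eta\mu(A_n)/2$. This contradicts (\ref{div}). \carre

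\medskip

Assume (ii), and let $A_n=H(\psi(n))$ satisfy (\ref{div}). If $\psi$ does not tend to $0$, we replace it by $\min(\psi(n),1/(n+1))$. For $2^{-\ell}\leq\eps<2^{1-\ell}$ we have $1/\mu(H(\eps))\asymp N_\ell$, so (\ref{subadd}) gives
$$\mu\big(U(1/\mu(H(\eps)),\eps)\big)\gg\mu(U_\ell).$$
Since $H(\eps)$ is symmetric, Lemma \ref{entrance} applies, and $\limsup T_\a^{-n}A_n$ has positive measure. We already know that (ii) implies (iii), so $T_\a$ is ergodic by Lemma \ref{dioph}. Remark \ref{zeroone} then gives (i), and Theorem \ref{main} is proved. \carre

\section{Crosses vs balls}

\subsection{} For a typical $\a$ and a single shape of box, there are infinitely many scales at which the orbit clusters. Theorem \ref{main} only requires that at each scale a positive proportion of the shapes behave well, and this changes the answer.

\begin{theo}\label{size} Let $d\geq2$. Then $\K_d$ has full Lebesgue measure, is meagre, and contains $\Mad_d$.
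\end{theo}

The set $\Mad_2$ is null by Gallagher's theorem \cite{gallagher}. Hence we have

\begin{coro} $\mathbf{Bad}_L\subset\Mad_2\subsetneq\K_2$. In particular, neither of Harrap's candidates equals $\K_2$.
\end{coro}

That $\K_d$ is meagre follows from Lemma \ref{dioph}, since the Diophantine vectors form a meagre set. We prove the two other assertions.

\subsection{\sl Almost every vector.} Let $\a$ be uniformly distributed in $\TT^d$. Write $w(m)=\#Q_m/L$, and let $X_m$ be the indicator of $\|(m,\a)\|\leq1/N$. The average of $V_\ell$ over all shapes is
$$W_\ell=\sum_mw(m)^2X_m.$$
By Markov's inequality, $\a$ is of mean constant type if $W_\ell$ is bounded in $\ell$. We will show that $W_\ell$ has mean $O(1)$ and variance $O(L^{-2})$. As $\sum_\ell\ell^{-2(d-1)}<\infty$, Chebyshev's inequality and the Borel-Cantelli lemma then give almost sure boundedness.

We have $w(m)\asymp(r(m)+1)^{d-1}/L$ when $r(m)\geq0$. Let $a\geq1$ and $r\geq 0$ be integers. If $v$ has exactly $p\geq1$ nonzero coordinates and $r(av)=r$, the product of these coordinates is at most $2^{\ell-r}a^{-p}$ in modulus. Hence
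\begin{equation}\label{count}
\#\{\text{such }v\}\ll2^{\ell-r}a^{-p}\ell^{p-1},
\end{equation}
and there are none if $a>2^\ell$. With $a=1$ we get $\sum_{m\neq0} w(m)^2\ll2^\ell/L\asymp N$. Since $X_m$ has mean $2/N$ for $m\neq0$, the mean of $W_\ell$ is $O(1)$.

If $m$ and $m'$ are linearly independent, then $X_m$ and $X_{m'}$ are independent. The other nonzero pairs can be written, up to order, as $m=av$, $m'=\pm bv$ with $v\in\ZZ^d\setminus\{0\}$ and coprime $1\leq b\leq a$. Expanding in Fourier series, we find
\begin{align*}
|{\rm Cov}(X_m,X_{m'})|&\ll\sum_{j\geq1}\min\Big(\frac1N,\frac1{aj}\Big)\min\Big(\frac1N,\frac1{bj}\Big)\\
&\leq\frac{\sqrt{a/b}}{N^2}\sum_{j\geq1}\min\Big(1,\frac N{aj}\Big)^{3/2}\ll\frac1{N\sqrt{ab}}.
\end{align*}
Moreover $r(bv)\leq r(av)+d\lceil\log_2(a/b)\rceil$. So $w(bv)^2\ll(a/b)^{1/4}w(av)^2$ whenever $w(av)\neq0$. Since $\sum_{b\leq a}(ab)^{-1/2}(a/b)^{1/4}\ll1$, we obtain
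$${\rm Var}\,W_\ell\ll\frac1N\sum_{a\geq1}\sum_{v\neq0}w(av)^4.$$
The sum of (\ref{count}) over $a\leq2^\ell$ is $O(2^{\ell-r}\ell^{p-1})$ for $p\geq2$, and $O(2^{\ell-r}\ell)$ for $p=1$. Both are $O(2^{\ell-r}L)$ because $d\geq2$. Therefore
$${\rm Var}\,W_\ell\ll\frac{2^\ell L}{NL^4}\sum_{r\geq0}(r+1)^{4(d-1)}2^{-r}\ll L^{-2}.$$
\carre

\subsection{\sl The set $\Mad_d$.} We use three standard facts from the geometry of numbers \cite[Ch. VIII]{cassels}, \cite{henk}. Let $\Lambda\subset\RR^{d+1}$ be a unimodular lattice and $R$ a symmetric convex body, with successive minima $\lambda_i$. Let $\lambda_i^*$ be the minima of the dual lattice $\Lambda^*$ for the polar body. Then
\begin{equation}\label{geom}
\#(\Lambda\cap R)\asymp\prod_i\max(1,\lambda_i^{-1}),\qquad\prod_i\lambda_i\asymp\frac1{{\rm vol}\,R},\qquad\lambda_i^*\lambda_{d+2-i}\asymp1.
\end{equation}
We apply them to
$$\Lambda_\a=\{(p+n\a,n): p\in\ZZ^d,\ n\in\ZZ\},$$
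whose dual is $\Lambda_\a^*=\{(m,q-(m,\a)): m\in\ZZ^d,\ q\in\ZZ\}$.

Let $\a\in\Mad_d$, and let $u\in\NN^d$ with $\sum u_i=\ell-r$, $r\geq0$. Take for $R$ the box with half-sides $2^{-u_1},\dots,2^{-u_d},N$, of volume $\asymp2^r/L$. The set $\P(u)$ is the projection of the points of $\Lambda_\a^*$ in the box with the reciprocal half-sides. That box is comparable to the polar of $R$, so (\ref{geom}) gives $P(u)\ll\prod\max(1,\lambda_i)$.

If $\lambda_1<1$, a vector that realizes $\lambda_1$ has $0<|n|\leq N$, and
$$1/L\ll_\a|n|\prod_i\|n\a_i\|\ll\lambda_1^{d+1}2^r/L.$$
So in all cases $\lambda_1\gg_\a2^{-r/(d+1)}$. If every $\lambda_i$ is at most $1$, then $P(u)\ll1$. Otherwise at most $d$ of them are, and
$$P(u)\ll\frac{\prod\lambda_i}{\prod\min(1,\lambda_i)}\ll_\a L\,2^{-r}\,2^{rd/(d+1)}.$$
Thus $P(u)\ll_\a1+L2^{-r/(d+1)}$. Given $k\in S_\ell$, there are $O((r+1)^{d-1})$ shapes $k'$ for which the coordinates of $k\wedge k'$ add up to $\ell-r$. By (\ref{V}), $V_\ell(k)\ll_\a1$ for every $k$, and $\a\in\K_d$. \carre

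\section{The exceptional set in dimension two}

\subsection{} In the case considered by Harrap we can measure the exceptions exactly.

\begin{theo}\label{dim} The set $\RR^2\setminus\K_2$ has Hausdorff dimension $3/2$.
\end{theo}

The lower bound comes from periodic approximations. For the upper bound we show that an exceptional $\a$ produces long diagonal orbit segments that stay mostly in the cusp of the space of lattices. We estimate the probability of this with a height function of Eskin, Margulis and Mozes \cite{emm}, in the way that Kadyrov, Kleinbock, Lindenstrauss and Margulis \cite{kklm} do for singular matrices. Here, however, the segments are transverse to the directions that expand $\a$, and we first have to pass from Lebesgue measure in $\a$ to Haar measure.

\subsection{} For the lower bound we fold a long orbit onto a short one, as is done for balls in \cite{fayad}. The argument works for every $d$. Suppose that $\tau>1$ and that $\max_i\|Q\a_i\|\leq Q^{-\tau}$ for infinitely many $Q\in\NN$. For such a $Q$, choose $\ell$ with $2^\ell\leq Q^{(1+\tau)/2}<2^{\ell+1}$. Write $n<N_\ell$ as $n=sQ+n'$ with $0\leq n'<Q$. Then $\|sQ\a_i\|\leq2^\ell Q^{-1-\tau}\leq2^{-\ell}$, so
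$$n\a+H(2^{-\ell})\subset n'\a+H(2^{d-\ell}).$$
Hence $\mu(U_\ell)\ll Q2^{-\ell}\ell^{d-1}$, which tends to $0$, and $\a\notin\K_d$. By Jarn\'ik's theorem \cite{jarnik}, these $\a$ form a set of dimension $(d+1)/(\tau+1)$. For $d=2$ and $\tau\to1$ we get the lower bound $3/2$. \carre

\subsection{} From now on $d=2$. Let $X=SL_3(\RR)/SL_3(\ZZ)$ be the space of unimodular lattices, with its Haar probability $d\Lambda$. Using Euclidean norms, define
$$f(\Lambda)=\lambda_1(\Lambda)^{-1}+\lambda_1(\Lambda^*)^{-1}.$$
We have $f(g\Lambda)\leq\max(\|g\|,\|g^{-1}\|)f(\Lambda)$. By (\ref{geom}),
\begin{equation}\label{height}
f(\Lambda)\gg1,\qquad f(\Lambda)\gg\frac1{\lambda_1(\Lambda)\lambda_2(\Lambda)},\qquad f(\Lambda)\gg\#(\Lambda\cap B(0,2)).
\end{equation}
Siegel's mean value formula \cite{siegel} shows that $\{\lambda_1<r\}$ has measure $O(r^3)$. Duality preserves $d\Lambda$, so $f\in L^2(X)$.

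The shapes are now $(j,\ell-j)$ with $0\leq j\leq\ell$, and $N=2^\ell/\ell$. Put $\rho=\sqrt\ell$ and
$$g_j={\rm diag}(2^j/\rho,\ 2^{\ell-j}/\rho,\ 1/N)=a^jg_0,\qquad a={\rm diag}(2,1/2,1).$$
These matrices have determinant $1$. For $M,\eta>0$ let $Z_\ell(M,\eta)$ be the set of $\a\in[0,1]^2$ such that $f(g_j\Lambda_\a)\leq M$ for fewer than $\eta\ell$ indices $j\in[0,\ell]$.

\begin{lemm}\label{escape} If $\a\in[0,1]^2\setminus\K_2$, then for all $M,\eta>0$ we have $\a\in Z_\ell(M,\eta)$ for infinitely many $\ell$.
\end{lemm}

\noindent{\sl Proof.} Let $\ell$ be large, and suppose that $G=\{j:f(g_j\Lambda_\a)\leq M\}$ has at least $\eta\ell$ elements. For $j\in G$ the lattice
$$(g_j\Lambda_\a)^*=\big\{\big(\rho2^{-j}m_1,\ \rho2^{j-\ell}m_2,\ N(q-(m,\a))\big)\big\}$$
is $1/M$-separated. It therefore has $O_M(\prod(1+s_i))$ points in a box with half-sides $s_i$. Write $P(j,j')$ for the value of $P$ at $(j,\ell-j)\wedge(j',\ell-j')$. For $j\in G$ we get
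\begin{equation}\label{near}
P(j,j')\ll_M(1+\rho)(1+\rho2^{-|j-j'|})\ll\rho+\ell\,2^{-|j-j'|}.
\end{equation}
Let $s=\lceil\log_2\rho\rceil$. If at least $2s$ elements of $G$ lie strictly between $j$ and $j'$, one of them, say $j''$, is at distance at least $s$ from both. Counting in $(g_{j''}\Lambda_\a)^*$, where the box has half-sides at most $1$, we find $P(j,j')\ll_M1$.

For a given $j\in G$ this covers all but $O(s)$ indices $j'\in G$. By (\ref{near}), the remaining ones contribute $O_M(s\rho+\ell)=O_M(\ell)$. Hence $\sum_{j,j'\in G}P(j,j')\ll_M\ell^2$, and (\ref{second}) gives $\mu(U_\ell)\gg_M\eta^2$. If this happened for all large $\ell$, Theorem \ref{main} would give $\a\in\K_2$. \carre

\begin{prop}\label{deviation} For every $\kappa\in(0,1)$ there are $M,\eta>0$ such that, for all large $\ell$,
$${\rm Leb}\,Z_\ell(M,\eta)\ll_\kappa\ell^3\,2^{-(1-\kappa)\ell}.$$
\end{prop}

This proposition implies the upper bound. Indeed, $\Lambda_\a=h_\a\ZZ^3$, where $h_\a$ has columns $e_1$, $e_2$, $(\a_1,\a_2,1)$. If $|\beta|\leq2^{-2\ell}$, then $g_jh_\beta g_j^{-1}$ and its inverse have norm at most $3$ for all $0\leq j\leq\ell$. So a dyadic square of $[0,1]^2$ of side $2^{-2\ell}$ that meets $Z_\ell(3M,\eta)$ is contained in $Z_\ell(M,\eta)$. There are $O_\kappa(\ell^32^{(3+\kappa)\ell})$ such squares. By Lemma \ref{escape}, every point of $[0,1]^2\setminus\K_2$ lies in one of them for infinitely many $\ell$. The dimension of this set is thus at most $(3+\kappa)/2$, for every $\kappa$.

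\subsection{\sl Proof of Proposition \ref{deviation}.} We begin with the passage to Haar measure. Let $Y_\ell(M,\eta)$ be the set of $\Lambda\in X$ such that $f(a^j\Lambda)\leq M$ for fewer than $\eta\ell$ indices $j\in[0,\ell]$.

\begin{lemm}\label{unfold} There is an absolute constant $C_0$ such that
$${\rm Leb}\,Z_\ell(C_0M,\eta)\ll\ell^3\int_{Y_\ell(M,\eta)}f(\Lambda)f(a^\ell\Lambda)\,d\Lambda.$$
\end{lemm}

\noindent{\sl Proof.} We use Siegel's unfolding \cite{siegel}. The group $\mathcal H=\{h_\a:\a\in\RR^2\}$ is the stabilizer of $(e_1,e_2)$ in $SL_3(\RR)$. So $SL_3(\RR)/\mathcal H$ is the space of independent pairs $(v,w)$ in $\RR^3$, with invariant measure $dv\,dw$. Let $g_{v,w}\in SL_3(\RR)$ have first two columns $v$ and $w$, and put $\mathcal H(\ZZ)=\mathcal H\cap SL_3(\ZZ)$. For Borel sets $A,A'\subset\RR^3$ and a Borel function $F\geq0$ on $X$, integrate
$$g\mapsto1_A(ge_1)1_{A'}(ge_2)F(g\ZZ^3)$$
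over $SL_3(\RR)/\mathcal H(\ZZ)$, first by fibering over $SL_3(\RR)/\mathcal H$ and then by fibering over $X$. Distinct cosets in $SL_3(\ZZ)/\mathcal H(\ZZ)$ give distinct pairs of lattice vectors. Therefore
\begin{equation}\label{unf}
\int_A\int_{A'}\int_{[0,1]^2}F(g_{v,w}\Lambda_\a)\,d\a\,dw\,dv\ll\int_XF(\Lambda)\,\#(\Lambda\cap A)\,\#(\Lambda\cap A')\,d\Lambda.
\end{equation}

Let $A=\{(1+x,y,z)\}$ and $A'=\{(y,1+x,z)\}$, where in both cases
$$|x|\leq1/10,\qquad|y|\leq2^{-\ell}/10,\qquad|z|\leq N/\rho.$$
Each has volume $\asymp\ell^{-3/2}$. For $v\in A$ and $w\in A'$, take the third column of $g_{v,w}$ proportional to $e_3$. The entries of $g_jg_{v,w}g_j^{-1}$ are then bounded by $2$ for all $0\leq j\leq\ell$. So these matrices change $f$ by a factor at most $C_0$, an absolute constant.

Let $F$ be the indicator of $g_0^{-1}Y_\ell(M,\eta)$. By the above, $F(g_{v,w}\Lambda_\a)=1$ for $\a\in Z_\ell(C_0M,\eta)$. The sets $g_0A$ and $g_\ell A'$ lie in $B(0,2)$, so (\ref{height}) gives $\#(\Lambda\cap A)\ll f(g_0\Lambda)$ and $\#(\Lambda\cap A')\ll f(g_\ell\Lambda)$. It remains to insert these in (\ref{unf}) and to replace $\Lambda$ by $g_0^{-1}\Lambda$. \carre

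\medskip

The subgroup expanded by $a$ consists of the matrices
$$u(x,y,z)=\begin{pmatrix}1&x&y\\0&1&0\\0&z&1\end{pmatrix}.$$
Let $\mathbb E$ denote the average over $u=u(x,y,z)$ with $(x,y,z)\in[-1,1]^3$. For an integer $t\geq1$, let $\omega=\omega(t)$ be the supremum of the norms of $a^tu$ and $(a^tu)^{-1}$ over these $u$.

\begin{lemm}\label{contract} For all $\Lambda\in X$ and $t\geq 1$,
$$\mathbb Ef(a^tu\Lambda)\ll t2^{-t}f(\Lambda)+\omega^2f(\Lambda)^{1/2}.$$
\end{lemm}

\noindent{\sl Proof.} We first claim that for $v\neq0$
\begin{equation}\label{vector}
\int_{[-2,2]^3}\|a^tu(x,y,z)v\|^{-1}\,dx\,dy\,dz\ll t2^{-t}\|v\|^{-1},
\end{equation}
where $\|\cdot\|$ is here the Euclidean norm. Normalize $\max|v_i|=1$. The first and third coordinates of $a^tuv$ are $2^t\xi$ and $\zeta$, with $\xi=v_1+xv_2+yv_3$ and $\zeta=v_3+zv_2$. Both $\xi$ and $\zeta$ are bounded. If $|v_2|\geq1/20$, the pair $(\xi,\zeta)$ has a bounded density, and integrating $(2^t|\xi|+|\zeta|)^{-1}$ gives (\ref{vector}). If $|v_2|<1/20$ and $|v_3|\geq1/5$, then $|\zeta|\geq1/10$ and $\xi$ has a bounded density, with the same conclusion. In the remaining case $|v_1|=1$ and $|\xi|\geq1/2$, so (\ref{vector}) is immediate.

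Let $v$ be a shortest nonzero vector of $\Lambda$. If $\lambda_2(\Lambda)>\omega^2\lambda_1(\Lambda)$, then $a^tuv$ is shortest in $a^tu\Lambda$, and (\ref{vector}) gives $\mathbb E\lambda_1(a^tu\Lambda)^{-1}\ll t2^{-t}f(\Lambda)$. Otherwise (\ref{height}) gives $\lambda_1(\Lambda)^{-2}\ll\omega^2f(\Lambda)$, and so $\lambda_1(a^tu\Lambda)^{-1}\ll\omega^2f(\Lambda)^{1/2}$.

On the dual lattice, $a^tu(x,y,z)$ acts by its inverse transpose. After exchanging the first two coordinates, this is $a^tu(yz-x,-z,-y)$. The change of variables preserves volume and maps $[-1,1]^3$ into $[-2,2]^3$. Since $f(\Lambda^*)=f(\Lambda)$, the same bounds hold for $\lambda_1((a^tu\Lambda)^*)^{-1}$. \carre

\medskip

Given $\kappa$, Lemma \ref{contract} lets us fix $t$, and then $M_0$, so that with $q=2^{-(1-\kappa/2)t}$
$$\mathbb Ef(a^tu\Lambda)\leq qf(\Lambda)\qquad\text{whenever }f(\Lambda)>M_0.$$
For all $\Lambda$ we have $f(a^tu\Lambda)\leq\omega f(\Lambda)$.

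Let $\Lambda^{(0)}$ be Haar distributed, and let $u_1,u_2,\dots$ be copies of $u$, all these variables being independent. Put $\Lambda^{(i)}=a^tu_i\Lambda^{(i-1)}$, and let $\chi_i$ be the number of $0\leq i'<i$ with $f(\Lambda^{(i')})\leq M_0$. Conditionally on $\Lambda^{(0)}$, the sequence $f(\Lambda^{(i)})\,q^{-i}(q/\omega)^{\chi_i}$ is a supermartingale. With $p=\lfloor\ell/t\rfloor$ it follows that
\begin{equation}\label{mart}
\mathbb E\Big[f(\Lambda^{(0)})f(\Lambda^{(p)})\,1_{\{\chi_p<\eta\ell\}}\Big]\leq q^p(\omega/q)^{\eta\ell}\int_Xf^2,
\end{equation}
where the expectation is now over all the variables.

The lattice $\Lambda'=a^{-tp}\Lambda^{(p)}$ is also Haar distributed. For $0\leq i\leq p$,
$$a^{ti}\Lambda'=\tilde u_{p-i-1}\cdots\tilde u_0\,\Lambda^{(i)},\qquad\tilde u_s=a^{-ts}u_{i+1+s}a^{ts}.$$
As $\tilde u_s^{\pm1}=I+O(2^{-s})$, the numbers $f(a^{ti}\Lambda')$ and $f(\Lambda^{(i)})$ agree up to an absolute factor $C_1$. Hence $\Lambda'\in Y_\ell(C_1M_0,\eta)$ implies $\chi_p<\eta\ell$. Moreover $f(\Lambda')f(a^\ell\Lambda')\ll_tf(\Lambda^{(0)})f(\Lambda^{(p)})$. Choose $\eta>0$ with $(\omega/q)^\eta\leq2^{\kappa/2}$. Then (\ref{mart}) yields
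$$\int_{Y_\ell(C_1M_0,\eta)}f(\Lambda)f(a^\ell\Lambda)\,d\Lambda\ll_\kappa2^{-(1-\kappa)\ell}.$$
By Lemma \ref{unfold}, Proposition \ref{deviation} holds with $M=C_0C_1M_0$. This completes the proof of Theorem \ref{dim}. \carre

\begin{rema} For $d\geq3$ the complement of $\K_d$ is null by Theorem \ref{size}. It contains the rational hyperplanes by Lemma \ref{dioph}, so its dimension is at least $d-1$. We do not know whether it equals $d-1$. Nor do we know, for $d\geq2$, whether every vector of constant type is of mean constant type.
\end{rema}

\frenchspacing
\end{document}
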